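\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Hessian equations with quadratic growth]{Liouville theorem and a counterexample for Hessian equations with quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu and Dinew proved that entire solutions with quadratic growth of a large class of concave Hessian equations are quadratic polynomials, provided the solution satisfies their condition D. We remove this condition, from the Liouville theorem and from the interior estimate behind it, for all cones obeying an inequality of Oka type. This settles the case of the $p$-Monge-Amp\`ere equations. We also show that condition D cannot be removed in general: in dimension $14$ the Liouville theorem fails for G\aa rding-Dirichlet polynomials arbitrarily close to the determinant.
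\end{abstract}

\maketitle

\section{Introduction}

By the theorem of J\"orgens, Calabi and Pogorelov \cite{J,Ca,P}, the only smooth convex solutions of $\det D^2u=1$ in $\R^n$ are quadratic polynomials. For a general concave Hessian equation
\begin{equation}\label{eq}
F(D^2u)=f(\la(D^2u))=1,
\end{equation}
one hopes for the same conclusion for entire admissible solutions with \emph{quadratic growth}, that is, with $u(x)\geq C^{-1}|x|^2-C$. The difficulty is that this hypothesis gives no upper bound for the rescalings $R^{-2}u(Rx)$, and hence no gradient bound.

Chu and Dinew \cite{CD} proved such a theorem under two further assumptions. Their condition N is a mild restriction on the operator. Their condition D restricts the solution: the products $\la_i\,\de f/\de\la_i$ must stay bounded whenever $\la_i$ is large.

For the $k$-Hessian equation, rigidity under convexity assumptions was proved in \cite{BCGJ,LRW,CX,Z}. These assumptions were removed for $n=3$ in \cite{CX}, for $k=n-1$ by Tu \cite{Tu}, for $2k>n$ by Wang \cite{W}, and finally for all $k$ by Hu and Jiao \cite{HJ}. Less is known for other operators. For the $p$-Monge-Amp\`ere equation, Dinew \cite{D} needs a quadratic upper bound as well, and \cite{CD} needs a lower bound on the sums of $p-1$ eigenvalues. Dong \cite{Do} treated $n=3$, $p=2$ assuming $\la_{\min}\geq-\frac12\la_{\max}$, and asked about general admissible solutions.

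The natural question is whether condition D can simply be deleted from the theorems of \cite{CD}. We show that the answer depends on the cone of admissible eigenvalues. We first replace condition D by an algebraic property of the cone alone, condition O (Definition \ref{conO}). It holds for the cones of the $k$-Hessian operators with $k\geq2$, for those of the $p$-Monge-Amp\`ere operators with $p\leq n-1$, and for all their intersections. The remaining terminology is explained in Section \ref{prelim}.

\begin{theorem}\label{est}
Let $\Gamma$ be a convex invariant cone satisfying condition O, and let $F$ be a concave elliptic Hessian operator on $\Gamma$ satisfying condition N. Let $\Om\subset\R^n$ be a bounded domain, and let $u\in C^\infty(\Om)\cap C(\overline\Om)$ be an admissible solution of \eqref{eq} with $u=0$ on $\de\Om$. Then
\[
\sup_\Om\left((-u)+(-u)^\alpha|Du|+(-u)^\beta|D^2u|\right)\leq C,
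\]
where $\alpha,\beta$ depend only on $(\Gamma,F)$, and $C$ depends only on $(\Gamma,F)$ and $\diam\Om$.
\end{theorem}

For the Liouville theorem we can also weaken condition N and the growth hypothesis.

\begin{theorem}\label{lio}
Let $\Gamma$ be a convex invariant cone satisfying condition O, and let $F$ be a concave elliptic Hessian operator on $\Gamma$ such that
\begin{equation}\label{unb}
f(1,\dots,1,t)\to\infty\quad\text{as }t\to\infty.
\end{equation}
Then every smooth entire admissible solution of \eqref{eq} with
\[
\limsup_{R\to\infty}R^{-2}\min_{\de B_R}u>0
\]
is a quadratic polynomial.
\end{theorem}

The following special case answers Dong's question.

\begin{corollary}\label{pMA}
Let $1\leq p\leq n-1$. A smooth $p$-plurisubharmonic function on $\R^n$ which has quadratic growth and solves
\[
\prod_{i_1<\dots<i_p}\big(\la_{i_1}(D^2u)+\dots+\la_{i_p}(D^2u)\big)=1
\]
is a quadratic polynomial.
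\end{corollary}

The proofs use a power of the distance to a level set as a barrier. This device, and with it the $k$-Hessian case of Theorems \ref{est} and \ref{lio}, is due to Hu and Jiao \cite{HJ}. Condition O isolates what it requires of the cone. The remaining estimates adapt those of Chou and Wang \cite{CW} and of \cite{CD}.

Our last and main result shows that some hypothesis of this kind is needed. For a symmetric $n\times n$ matrix $A$ and $\delta\geq0$, put $A_\delta=A+\delta(\tr A)I$ and
\begin{equation}\label{Pdelta}
P_\delta(A)=\det A_\delta\cdot\left(\tr\big(AA_\delta^{-1}\big)-\frac1{1+\delta}\right).
\end{equation}
This is an $O(n)$-invariant homogeneous polynomial of degree $n$, and $P_0=(n-1)\det$.

\begin{theorem}\label{counter}
Let $n=14$ and let $\delta>0$ be sufficiently small. Then $P_\delta$ is a G\aa rding-Dirichlet polynomial, and $F=(P_\delta/P_\delta(I))^{1/n}$ is a concave elliptic Hessian operator satisfying condition N on its G\aa rding cone. The equation $F(D^2u)=1$ has a smooth entire admissible solution which is not a quadratic polynomial and satisfies
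\[
a|x|^2\leq u(x)\leq C(1+|x|)^N
\]
for some positive constants $a,C,N$.
\end{theorem}

Thus both main theorems of \cite{CD} become false without condition D, even for small perturbations of the Monge-Amp\`ere operator. The example is built around the minimal cone given by Cartan's isoparametric cubic in $\R^{14}$ \cite{Car}. Nadirashvili, Tkachev and Vl\u adu\c t \cite{NTV} used a Cartan cubic to produce singular solutions of non-concave Hessian equations. Obtaining an entire solution by blowing up solutions of Dirichlet problems near a minimal cone is an idea of Hardt and Simon \cite{HS}.

We do not claim that condition O is necessary, or that $14$ is the lowest dimension of a counterexample. Hessian quotient operators violate \eqref{unb} and are not treated here.

Section \ref{prelim} fixes the notation and Section \ref{secO} discusses condition O. Theorem \ref{est} is proved in Section \ref{main}, Theorem \ref{lio} in Section \ref{seclio}, and Theorem \ref{counter} in Section \ref{secex}.

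\section{Preliminaries}\label{prelim}

\subsection{Cones and operators}
Let $n\geq2$, let $\sigma_j$ be the elementary symmetric polynomials, and let $\one=(1,\dots,1)$. Set
\[
\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\},\qquad
\hat\Gamma_p=\{\la_{i_1}+\dots+\la_{i_p}>0\text{ for all }i_1<\dots<i_p\}.
\]
A \emph{convex invariant cone} is an open convex cone $\Gamma$ with $\Gamma_n\subset\Gamma\subset\Gamma_1$ which is invariant under permutations. We write $A\in\Gamma$ for a symmetric matrix whose eigenvalue vector $\la(A)$ lies in $\Gamma$. These matrices form a convex cone. A function $u$ is \emph{admissible} if $D^2u\in\Gamma$ everywhere. For $\Gamma=\hat\Gamma_p$ such functions are called \emph{$p$-plurisubharmonic}.

A \emph{concave elliptic Hessian operator} is $F(A)=f(\la(A))$, where $f\in C^\infty(\Gamma)\cap C(\overline\Gamma)$ is symmetric, concave and homogeneous of degree one, and
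\[
f>0\ \text{ and }\ f_i:=\de f/\de\la_i>0\ \text{ in }\Gamma,\qquad f=0\ \text{ on }\de\Gamma.
\]
The last requirement is taken from \cite{CNS}. It makes the sets $\{f=1,\ |\la|\leq C\}$ compact in $\Gamma$. Multiplying $u$ by a constant, we always normalize $f(\one)=1$.

Write $F^{ij}$ and $F^{ij,kl}$ for the derivatives of $F$, and $\cF=\sum_iF^{ii}$. Concavity and homogeneity give
\begin{equation}\label{dual}
F^{ij}(A)A_{ij}=F(A),\qquad F^{ij}(A)B_{ij}\geq F(B)\geq0\quad(B\in\overline\Gamma).
\end{equation}
In particular $\cF\geq1$. If $A$ is diagonal with $\la_1\geq\dots\geq\la_n$, then (see \cite{S}) $F^{ij}=f_i\delta_{ij}$, $f_1\leq\dots\leq f_n$, and
\begin{equation}\label{conc}
-F^{ij,kl}B_{ij}B_{kl}\geq2\sum_{\la_i<\la_1}\frac{f_i-f_1}{\la_1-\la_i}B_{1i}^2.
\end{equation}
For a solution of \eqref{eq} we put $L=F^{ij}(D^2u)\de_i\de_j$, so that $Lu=1$ and $Lu_k=0$.

\subsection{Condition N}
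For $0<\ve\leq1$ define
\[
\tau(\ve)=\inf\Big\{\min_if_i(\la)\ \Big|\ \la\in\Gamma,\ \sum_if_i(\la)\leq1/\ve\Big\}\leq1.
\]
\emph{Condition N} of \cite{CD} says that $\tau(\ve)\geq\ve^{N_2}/N_1$ for some constants $N_1,N_2$. It holds for the $k$-Hessian and $p$-Monge-Amp\`ere operators \cite[Section 2]{CD}.

Condition N implies \eqref{unb}. Indeed, if $f(1,\dots,1,t)$ stays bounded, then by \eqref{dual} $\sum f_i$ stays bounded at these points while $f_n\to0$. In turn, \eqref{unb} implies $\tau(\ve)>0$. To see this, choose $T$ with $f(\frac\ve2\one+Te_i)\geq1$. Then \eqref{dual} gives $1\leq\frac12+Tf_i$ whenever $\sum f_j\leq1/\ve$.

\subsection{Two classical results}
The first is the Evans-Krylov estimate \cite{GT}. If $u$ is a smooth admissible solution of \eqref{eq} with $|D^2u|\leq\Lambda$ in $B_{2R}$, then
\begin{equation}\label{EK}
[D^2u]_{C^{\alpha}(B_R)}\leq CR^{-\alpha},
\end{equation}
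where $\alpha\in(0,1)$ and $C$ depend only on $F$ and $\Lambda$.

The second is the existence theorem of Caffarelli, Nirenberg and Spruck \cite{CNS}; see also \cite{Tr}. Under \eqref{unb}, the Dirichlet problem for \eqref{eq} in a ball, with smooth boundary values, has a unique admissible solution, and this solution is smooth up to the boundary.

\section{Condition O}\label{secO}

Let $\Gamma'=\{\kappa\in\R^{n-1}\mid(\kappa,t)\in\Gamma\text{ for some }t\}$.

\begin{defn}[Condition O]\label{conO}
The cone $\Gamma$ satisfies condition O if there is $\theta\in(0,1)$ such that
\[
\left(\frac{\kappa_1}{1-\kappa_1},\dots,\frac{\kappa_{n-1}}{1-\kappa_{n-1}},\theta\right)\in\overline\Gamma
\qquad\text{whenever }\kappa\in\Gamma'\text{ and }\max_i\kappa_i<1.
\]
\end{defn}

Geometrically, $-\dist(\cdot,\de\Om)^{1-\theta}$ is then weakly admissible in every domain $\Om$ whose principal curvatures lie in $\Gamma'$. This is an analogue of Oka's lemma. Sublevel sets of admissible functions are such domains:

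\begin{lemma}\label{level}
If $u$ is admissible and $t$ is a regular value of $u$, then the principal curvatures of $\de\{u<t\}$, taken positive on spheres, lie in $\Gamma'$.
\end{lemma}

\begin{proof}
Let $\nu=Du/|Du|$. The curvatures are the eigenvalues of $D^2u|_{\nu^\perp}/|Du|$. The average of $D^2u$ and its conjugate by the reflection in $\nu^\perp$ is $D^2u|_{\nu^\perp}\oplus u_{\nu\nu}$, and it lies in $\Gamma$ by convexity.
\end{proof}

Condition O clearly passes to finite intersections of cones. Part (2) below is the algebraic lemma of \cite{HJ}, with a slightly smaller $\theta$.

\begin{proposition}\label{examples}
Condition O holds
\begin{enumerate}
\item for $\hat\Gamma_p$, $1\leq p\leq n-1$, with any $\theta\geq\frac{p-1}p$;
\item for $\Gamma_k$, $2\leq k\leq n$, with any $\theta\geq\frac{2(n-k)}{k(n-k+1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\mu_i=\kappa_i/(1-\kappa_i)$, so that $\mu_i\geq\kappa_i$ and $\mu_i>-1$. The case of $\hat\Gamma_1=\Gamma_n$ is trivial, so we assume $p\geq2$ and $k<n$.

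(1) Any $p$ of the $\kappa_i$ have positive sum, hence so do any $p$ of the $\mu_i$. Since $\kappa_i<1$, any $p-1$ of the $\kappa_i$ have sum greater than $-1$. The function $t/(1-t)$ is convex and increasing, so by Jensen's inequality the corresponding $\mu_i$ have sum at least $-\frac{p-1}p$.

(2) We first claim that if $m\geq2$, $\kappa\in\R^m$, $\kappa_i<1$ and $\sum\kappa_i=S>0$, then
\begin{equation}\label{two}
\sigma_2(\mu)+\tfrac{m-1}m\sigma_1(\mu)\geq0.
\end{equation}
Multiplying the left side by $\prod(1-\kappa_i)$ gives a symmetric polynomial $\Phi(\kappa)$ which is affine in each variable. Minimize $\Phi$ on the simplex $\{\kappa_i\leq1,\ \sum\kappa_i=S\}$, choosing a minimum point with as many coordinates equal to $1$ as possible.

Suppose that $\kappa_i\neq\kappa_j$ are both less than $1$. With their sum and the other coordinates fixed, $\Phi$ is an affine function of $\kappa_i\kappa_j$, and by minimality it is constant. We could then raise one of the two coordinates to $1$, a contradiction.

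So the minimum point has $j$ coordinates equal to $1$, and the others equal to some $t<1$. If $j=0$, then $t>0$ and $\Phi>0$. If $j=1$, then $t>-\frac1{m-1}$ and
\[
\Phi=(m-1)(1-t)^{m-1}\Big(\frac t{1-t}+\frac1m\Big)>0.
\]
If $j=2$, then $\Phi=(1-t)^{m-2}>0$, and if $j\geq3$, then $\Phi=0$. This proves \eqref{two}.

Now let $\kappa\in(\Gamma_k)'$, so that $\kappa\in\Gamma_{k-1}\subset\R^{n-1}$, and put $E(z)=\prod(1+\mu_iz)$. For $0\leq z\leq1$ we have $E(z)>0$ and $\mu_i/(1+z\mu_i)\geq\kappa_i$. Hence
\[
E^{(j)}(z)=j!\,E(z)\,\sigma_j\Big(\frac{\mu}{1+z\mu}\Big)>0\qquad(j\leq k-1).
\]
By Rolle's theorem $g=E^{(k-2)}$ has only real roots. Therefore $g(z)=g(0)\prod_{i=1}^m(1+\tilde\mu_iz)$ with $m=n-k+1$ and $\tilde\mu_i>-1$. The numbers $\tilde\kappa_i=\tilde\mu_i/(1+\tilde\mu_i)$ are less than $1$ and have sum $g'(1)/g(1)>0$. So \eqref{two} gives $\frac12g''(0)+\frac{m-1}mg'(0)\geq0$, that is,
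\[
\sigma_k(\mu)+\tfrac{2(m-1)}{km}\sigma_{k-1}(\mu)\geq0.
\]
As $\mu\in\Gamma_{k-1}$, we conclude that $(\mu,\theta)\in\overline\Gamma_k$.
\end{proof}

\section{Main estimate}\label{main}

Throughout this section $F$ satisfies \eqref{unb}. Only Proposition \ref{C0} and the final deduction of Theorem \ref{est} use condition O.

\subsection{$C^0$ estimate}
Let $u$ be an admissible solution of \eqref{eq} in $\Om$ vanishing on $\de\Om$. After a translation and a rescaling $R^{-2}u(Rx)$, we may assume $\Om\subset B_1$. The comparison principle gives $\frac12(|x|^2-1)\leq u<0$.

\begin{proposition}\label{C0}
Assume condition O and let $\gamma=\frac{1-\theta}2$. For all $\ve\in(0,1]$,
\[
-u\leq\frac\ve2+A\dist(\cdot,\de\Om)^\gamma\quad\text{in }\Om,\qquad\text{where }A=\frac1{\gamma^2\tau(\ve)}.
\]
\end{proposition}

\begin{proof}
Let $t\in(\min u,0)$ be a regular value and let $\Om_t=\{u<t\}$. We claim that
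\[
\Phi(x,z)=u(x)+\frac\ve2(1-|x|^2)+A|x-z|^\gamma\geq t\quad\text{on }\overline\Om_t\times\de\Om_t.
\]
Since $\dist(x,\de\Om_t)\leq\dist(x,\de\Om)$, the proposition follows by letting $t\to0$.

If the claim fails, $\Phi$ has a minimum at some $(x,z)$ with $x\in\Om_t$. Then $z$ is a boundary point nearest to $x$, and $d=|x-z|\in(0,1]$. Choose coordinates in which $z=x+de_n$ and $e_1,\dots,e_{n-1}$ are principal directions of $\de\Om_t$ at $z$, with curvatures $\kappa_i$.

Move $x$ along a line with velocity $\xi\in\R^n$, and move $z$ along a geodesic of $\de\Om_t$ with velocity $\zeta\in\R^{n-1}$. The second derivative of $\Phi$ is nonnegative, which means
\[
u_{\xi\xi}(x)-\ve|\xi|^2+A\gamma d^{\gamma-2}\Big[(\gamma-1)\xi_n^2+\sum_{i<n}\big((\zeta_i-\xi_i)^2-d\kappa_i\zeta_i^2\big)\Big]\geq0.
\]
For $\xi=e_i$ this can hold for all $\zeta_i$ only if $d\kappa_i<1$. Taking $\zeta_i=\xi_i/(1-d\kappa_i)$ and using $1-\gamma=\theta+\gamma$, we obtain
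\[
D^2u(x)\geq\ve I+A\gamma^2d^{\gamma-2}e_n\otimes e_n+A\gamma d^{\gamma-2}B,
\]
where $B$ is the diagonal matrix with entries $d\kappa_i/(1-d\kappa_i)$ and $\theta$. By Lemma \ref{level} and condition O, $B\in\overline\Gamma$. Contracting with $F^{ij}$ and using \eqref{dual} gives
\[
1\geq\ve\cF+A\gamma^2F^{nn}.
\]
Hence $\cF\leq1/\ve$, and so $F^{nn}\geq\tau(\ve)$. But then the right side exceeds $1$, a contradiction.
\end{proof}

\subsection{$C^1$ estimate}

\begin{proposition}\label{C1}
A smooth admissible solution of \eqref{eq} on $\overline B_r$ satisfies $|Du(0)|\leq C(n)\,r^{-1}\osc_{B_r}u$.
\end{proposition}

\begin{proof}
We may take $r=1$ and $Du(0)\neq0$. Let $M=\osc u$, $\eta=1-|x|^2$ and $\vp(u)=-\frac14\log(M+\sup u-u)$. Then $\frac1{8M}\leq\vp'\leq\frac1{4M}$ and $\vp''=4(\vp')^2$. At a maximum point of $\log|Du|+\vp(u)+\log\eta$, diagonalize $D^2u$ with $\la_1\geq\dots\geq\la_n$. There
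\begin{equation}\label{crit1}
\frac{u_i\la_i}{|Du|^2}=-\vp'u_i-\frac{\eta_i}\eta,
\end{equation}
and therefore
\begin{align*}
0&\geq\sum_if_i\left(\frac{\la_i^2}{|Du|^2}-2\Big(\vp'u_i+\frac{\eta_i}\eta\Big)^2+\vp''u_i^2-\frac2\eta-\frac{\eta_i^2}{\eta^2}\right)+\vp'\\
&\geq\frac{f_n\la_n^2}{|Du|^2}-\frac{22\cF}{\eta^2}.
\end{align*}
Suppose $\eta|Du|\geq32\sqrt nM$ at this point. Applying \eqref{crit1} to an index with $|u_i|\geq|Du|/\sqrt n$ gives $\la_n\leq-|Du|^2/(16M)$. Since $f_n\geq\cF/n$, it follows that $\eta|Du|\leq C(n)M$. So this bound holds in either case. As $\osc\vp(u)\leq1$, the estimate at the origin follows.
\end{proof}

\subsection{$C^2$ estimate}

\begin{proposition}\label{C2}
Let $D$ be a bounded open set and let $u$ be a smooth admissible solution of \eqref{eq} near $\overline D$. Let $\rho=\frac\ve2|x|^2+c-u$ with $\ve\in(0,1]$ and $c\in\R$. Suppose that $\rho>0$ in $D$, that $\rho=0$ on $\de D$, and that $\rho,|D\rho|,|Du|\leq K$ in $D$, where $K\geq1$. Then
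\[
\rho^6|D^2u|\leq C(n)K^7\tau(\ve)^{-1/2}\quad\text{in }D.
\]
\end{proposition}

\begin{proof}
Let $\vp(t)=-\frac13\log(K^2-t)$ for $0\leq t\leq K^2/2$. Then $\vp'\geq\frac1{3K^2}$, $\vp''=3(\vp')^2$ and $\osc\vp\leq1$. Maximize
\[
\log u_{\xi\xi}+\vp\big(\tfrac12|Du|^2\big)+6\log\rho
\]
over $x\in D$ and unit vectors $\xi$. At the maximum we may assume that $D^2u$ is diagonal, $\la_1\geq\dots\geq\la_n$ and $\xi=e_1$. Since $\Delta u>0$, it suffices to prove $\rho\la_1\leq CK^2\tau(\ve)^{-1/2}$ at this point.

Put $X_i=u_{11i}/\la_1$, $Y_i=\vp'u_i\la_i$ and $Z_i=6\rho_i/\rho$. Then $X_i+Y_i+Z_i=0$. Differentiating \eqref{eq} twice, and using \eqref{conc} and $L\rho=\ve\cF-1$, we get
\begin{equation}\label{second}
0\geq2\sum_{\la_i<\la_1}\frac{\la_1(f_i-f_1)}{\la_1-\la_i}X_i^2+\sum_if_iE_i+\frac1{3K^2}\sum_if_i\la_i^2+\frac{6(\ve\cF-1)}\rho,
\end{equation}
where $E_i=3Y_i^2-X_i^2-\frac16Z_i^2$. The inequalities $X_i^2\leq2Y_i^2+2Z_i^2$ and $Z_i^2\leq2X_i^2+2Y_i^2$ give two bounds:
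\begin{equation}\label{Ei}
E_i\geq-108K^2/\rho^2,\qquad E_i\geq-\tfrac43X_i^2.
\end{equation}

\smallskip\noindent
{\bf Case 1.} $\la_n<-\la_1/5$. We use the first bound in \eqref{Ei} for all $i$. Since $f_n\geq\cF/n$ and $\cF\geq1$, \eqref{second} yields
\[
\frac{\la_1^2}{75nK^2}\leq\frac{108K^2}{\rho^2}+\frac6\rho,
\]
and so $\rho\la_1\leq CK^2$.

\smallskip\noindent
{\bf Case 2.} $\la_n\geq-\la_1/5$. If $f_i\geq5f_1$, then the coefficient of $X_i^2$ in the first sum of \eqref{second} is at least $\frac43f_i$, and we use the second bound in \eqref{Ei}. For the other indices we use the first. This gives
\[
0\geq f_1\left(\frac{\la_1^2}{3K^2}-\frac{540nK^2}{\rho^2}\right)+\frac{6(\ve\cF-1)}\rho.
\]
Either $\rho\la_1\leq CK^2$, or $f_1\la_1^2\leq36K^2(1-\ve\cF)/\rho$. In the latter case $\cF\leq1/\ve$, so $f_1\geq\tau(\ve)$ and $(\rho\la_1)^2\leq36K^3/\tau(\ve)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
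Assume $\Om\subset B_1$ and let $0<\ve\leq1$. By Proposition \ref{C0}, the set $\{u\leq-\ve\}$ has distance at least $(\gamma^2\ve\tau(\ve)/2)^{1/\gamma}$ from $\de\Om$. Proposition \ref{C1} then gives
\begin{equation}\label{final1}
|Du|\leq C(\ve\tau(\ve))^{-1/\gamma}\quad\text{on }\{u\leq-\ve\}.
\end{equation}
Apply Proposition \ref{C2} with $\rho=\frac\ve2|x|^2-2\ve-u$ and $D=\{\rho>0\}\subset\{u<-\ve\}$. Since $\rho\geq2\ve$ on $\{u\leq-4\ve\}$, we get
\begin{equation}\label{final2}
|D^2u|\leq C\ve^{-6}(\ve\tau(\ve))^{-7/\gamma}\tau(\ve)^{-1/2}\quad\text{on }\{u\leq-4\ve\}.
\end{equation}
Under condition N, the right sides of \eqref{final1} and \eqref{final2} are bounded by constant multiples of powers of $1/\ve$. At a point $x$ we take $\ve=-u(x)/4$.
\end{proof}

\section{Liouville theorem}\label{seclio}

\begin{proof}[Proof of Theorem \ref{lio}]
Choose $c\in(0,1)$ and $R_j\to\infty$ such that $u>cR_j^2$ on $\de B_{R_j}$. Put $v_j(y)=R_j^{-2}u(R_jy)-c$. For large $j$, let $\Om_j$ be the component of $\{v_j<0\}$ containing the origin. Then $\Om_j\subset B_1$ and $v_j=0$ on $\de\Om_j$.

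Fix $x\in\R^n$. For large $j$ we have $v_j\leq-c/2$ on the segment from $0$ to $x/R_j$, so $x/R_j\in\Om_j$. The estimate \eqref{final2} uses only condition O and \eqref{unb}. With $\ve=c/8$ it bounds $|D^2u(x)|=|D^2v_j(x/R_j)|$ independently of $x$. Letting $R\to\infty$ in \eqref{EK} shows that $D^2u$ is constant.
\end{proof}

Corollary \ref{pMA} follows from Theorem \ref{lio} and Proposition \ref{examples}.

\section{A counterexample}\label{secex}

We now prove Theorem \ref{counter}. On one side of Cartan's cone we construct a homogeneous solution which blows up at the cone. On the other side we construct an admissible function which vanishes at the cone. The second function forces fast growth in a family of Dirichlet problems, while the first keeps the solutions above a fixed paraboloid. A blow-up then gives the entire solution.

\subsection{The operator}
Let $n=14$, $0<\delta<1$ and $\eta_i=\la_i+\delta\sigma_1(\la)$. In terms of eigenvalues, \eqref{Pdelta} reads
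\[
P=P_\delta=R\prod_i\eta_i,\qquad R=\sum_i\frac{\la_i}{\eta_i}-\frac1{1+\delta}.
\]
We set $\Gamma=\{\eta_1,\dots,\eta_n>0,\ R>0\}$ and $f=(P/P(\one))^{1/n}$.

\begin{lemma}\label{op}
The polynomial $P$ is hyperbolic in the direction $\one$, with G\aa rding cone $\Gamma\supset\Gamma_n$. The operator $F$ is a concave elliptic Hessian operator on $\Gamma$ satisfying condition N. Moreover:
\begin{enumerate}
\item The sets $\{\la\in\Gamma\mid f=1,\ \sum f_i\leq K\}$ are bounded.
\item If $\la\in\Gamma$, then $\la_{\min}>-\delta\sigma_1$. If also $\la_{\min}<0$, then
\[
\la_{\min}^2\leq\delta\sigma_1(\sigma_1-\la_{\max}).
\]
\item For every $M$ there is $K$ with the following property. If $|E|\leq M$, $|e|=1$ and $\tr(E|_{e^\perp})\geq b$, where $0<b\leq1$, then $E+t\,e\otimes e\in\Gamma$ for $t\geq K/b$. Also $F(E+t\,e\otimes e)\to\infty$ as $t\to\infty$, uniformly for fixed $M$ and $b$.
\end{enumerate}
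\end{lemma}

\begin{proof}
Where all $\eta_i>0$ we have $\sigma_1>0$, $|\la|\leq C\sigma_1$ and
\[
R=\sum_i\phi(t_i)-\phi(1),\qquad t_i=\frac{\la_i}{\sigma_1},\qquad\phi(t)=\frac t{t+\delta}.
\]
The function $\phi$ is strictly concave on $(-\delta,\infty)$ and $\phi(0)=0$. Hence $\sigma_1R$ is concave, and $\Gamma$ is convex and contains every nonnegative vector with at least two positive entries. Since $R\to-\infty$ when some $t_i\to-\delta$, we have $P=0$ on $\de\Gamma$. So $\Gamma$ is the component of $\{P\neq0\}$ containing $\one$.

Let $\bar\eta$ be the mean of the $\eta_i$. A direct computation gives
\[
R(\la+t\one)=\frac{n-1}{(1+n\delta)(1+\delta)}+\frac{n\delta}{1+n\delta}\sum_i\frac{\eta_i-\bar\eta}{\eta_i+(1+n\delta)t}.
\]
For generic $\la$ this function of $t$ has $n$ simple poles. From left to right, the residues are first positive and then negative. There is a zero between any two consecutive poles with residues of the same sign, which gives $n-2$ zeros. The limit at $\pm\infty$ is positive, so there is one more zero in each unbounded interval. By continuity, for all $\la$,
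\[
P(\la+t\one)=P(\one)\prod_j(t+\Lambda_j(\la))\quad\text{with real }\Lambda_j.
\]
By symmetry $\sum\Lambda_j=\sigma_1$.

By G\aa rding's theory \cite{Ga,HL}, $\Gamma=\{\min\Lambda_j>0\}$, $f$ is concave on $\Gamma$, and the ordered $\Lambda_j$ are nondecreasing in the directions of $\overline\Gamma$. Consequently $P(\la+te_i)\geq P(\la)(1+t/\sigma_1)$ for $t>0$, and so $f_i\geq f/(n\sigma_1)$. Also $\sum f_i=\frac fn\sum\Lambda_j^{-1}$. If $f=1$ and $\sum f_i\leq K$, then $\prod\Lambda_j=1$ and $\Lambda_j\geq1/(nK)$, whence $\sigma_1\leq n(nK)^{n-1}$. This proves (1) and condition N.

The first claim in (2) is part of the definition of $\Gamma$. For the second, let $t_1$ be the largest of the $t_i$ and let $T=1-t_1$. We have $\phi(t_1)\leq\phi(1)-\phi'(1)T$ and $\delta\phi(t)=t-t^2/(t+\delta)$. So $R>0$ implies
\[
\sum_{i>1}\frac{t_i^2}{t_i+\delta}<(1-\delta\phi'(1))T.
\]
As $0<\delta\phi'(1)<1$, we get $T>0$, and $t_i^2<\delta T$ for every negative $t_i$.

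For (3), note that $R$ is a smooth function of the matrix near $e\otimes e$, with
\[
R(e\otimes e+X)=(\phi'(0)-\phi'(1))\tr(X|_{e^\perp})+O(|X|^2).
\]
Taking $X=E/t$ gives $R(E+t\,e\otimes e)\geq cb/t$ for $t\geq K/b$. For these $t$ we also have $\eta_i\geq ct$, so that $P\geq c'bt^{n-1}$.
\end{proof}

\subsection{Invariant functions}
Identify $\R^{14}$ with the traceless $3\times3$ quaternionic Hermitian matrices, on which $Sp(3)$ acts orthogonally and irreducibly by conjugation. We recall the standard facts about this action (see \cite{Car}).

Each orbit meets the sector of real diagonal matrices with ordered entries exactly once. This planar sector has polar coordinates $r=|x|$ and $s\in[0,\pi/3]$. We put $q=-\cos3s$. Then $r^3q$ is a polynomial on $\R^{14}$, namely Cartan's cubic. For an invariant function $u(r,s)$ and $0<s<\pi/3$, the Hessian $D^2u$ is the direct sum of the $2\times2$ Hessian in the plane of the sector and the eigenvalues
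\begin{equation}\label{hess}
\frac{u_r}r+\kappa_j(s)\frac{u_s}{r^2},\qquad\kappa_j(s)=\cot\Big(s+\frac{j\pi}3\Big),\quad j=0,1,2,
\end{equation}
each of multiplicity $4$. We write $H(s)=4\sum_j\kappa_j=12\cot3s$. Thus the cone $\{q=0\}=\{s=\pi/6\}$ is minimal. If $u$ is smooth, then $u_s=0$ on both edges of the sector. By irreducibility, $Du(0)=0$ and $D^2u(0)$ is a multiple of $I$.

\begin{lemma}\label{sub}
Let $\psi=r^6q$. Put $\chi(t)=t^{K+2}e^{-1/t}$ for $t>0$ and $\chi(t)=0$ for $t\leq0$. If $K$ is large, then $D^2\chi(M\psi)\in\overline\Gamma$ on $\R^{14}$ for all $M>0$.
\end{lemma}

\begin{proof}
The function $\chi(M\psi)$ is smooth, and its Hessian vanishes where $\psi\leq0$. At $r=1$ one computes $|D\psi|^2=9+27q^2$ and $\Delta\psi=63q$. For $\nu=D\psi/|D\psi|$ one finds
\[
\psi_{\nu\nu}=\Big(30+\frac{243(1-q^2)}{9+27q^2}\Big)q.
\]
Hence $\tr(D^2\psi|_{\nu^\perp})\geq6q$ where $q>0$. By Lemma \ref{op}(3) and homogeneity, for large $K$ we have
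\[
D^2\psi+K\psi^{-1}D\psi\otimes D\psi\in\Gamma\quad\text{on }\{\psi>0\}.
\]
Since $t\chi''\geq K\chi'$ for $t>0$, the lemma follows.
\end{proof}

\subsection{A solution that blows up on the cone}

\begin{proposition}\label{large}
Let $\delta$ be sufficiently small. Then there is a smooth admissible solution $U=r^2h(s)$ of \eqref{eq} on the open cone $\{x\neq0,\ s<\pi/6\}$ such that
\[
a:=h(0)\in(0,\tfrac12),\qquad h'>0\text{ on }(0,\tfrac\pi6),\qquad h(s)\to\infty\text{ as }s\to\tfrac\pi6.
\]
\end{proposition}

\begin{proof}
By \eqref{hess}, $D^2U$ consists of the eigenvalues $2h+\kappa_jh'$ and the block
\[
\begin{pmatrix}2h&h'\\h'&2h+h''\end{pmatrix}
\]
in the frame $(e_r,e_s)$. Its trace on $e_s^\perp$ is $T=26h+Hh'$, and its full trace is $\sigma_1=h''+2h+T$. On the region $\{0<s<\pi/6,\ h>0,\ h'>0\}$ we have $T>0$. By Lemma \ref{op}(3) and ellipticity, the conditions $D^2U\in\Gamma$ and $F(D^2U)=1$ are therefore equivalent there to a smooth ODE $h''=\Psi(s,h,h')$.

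\smallskip\noindent
{\bf Step 1: starting at $s=0$.} Write $h=g(t)$ with $t=1+q=1-\cos3s$, so that
\[
h'=3g'\sin3s,\qquad h''=9(1-t)g'+9(2-t)\,tg''.
\]
The elementary symmetric functions of the three numbers $\kappa_j\sin3s$ are polynomials in $t$. Hence $P(D^2U)$ is a polynomial in $t$, $g$, $g'$ and $tg''$.

At $t=0$ the eigenvalues are $2g$, nine times, and $2g+9g'$, five times. The variable $tg''$ enters one of the last five with coefficient $18$. For $g=0$ and $g'>0$ this vector lies in $\Gamma$, and $f=1$ for one value $g'=b>0$. By the implicit function theorem, near this point the equation takes the form
\[
tg''=\Xi(t,g,g'),\qquad\Xi(0,0,b)=0,\qquad\frac{\de\Xi}{\de g'}(0,0,b)=-\frac{45}{18}=-\frac52,
\]
with $\Xi$ analytic. We solve it in the integral form
\[
g'(t)=\int_0^1z^{3/2}\big[\Xi(\cdot,g,g')+\tfrac52g'\big](zt)\,dz,\qquad g(t)=a+\int_0^tg'.
\]
The derivative of the bracket with respect to $g'$ vanishes at $(0,0,b)$. So, uniformly for small $|a|$, the right side is a contraction on holomorphic functions $g'$ close to $b$ on a small disc. We obtain real analytic solutions $g$ depending continuously on $a$. The corresponding $U$ is smooth and admissible near $\{s=0,\ x\neq0\}$.

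For $a=0$ we have $sh'/h\to2$ as $s\to0$. Thus we can fix $s_1\in(0,\frac1{40})$, and then $a\in(0,\frac12)$, such that $h'>0$ on $(0,s_1]$ and $s_1h'(s_1)>h(s_1)$.

\smallskip\noindent
{\bf Step 2: lower bounds for $y=h'/h$.} We continue the solution by the ODE. The bounds below hold as long as it exists.

By Lemma \ref{op}(2), $2h+h''\geq\la_{\min}>-\delta\sigma_1$. For small $\delta$ this gives $h''\geq-3h-\delta Hh'$. Since $H\leq4/s$,
\[
y'\geq-3-\frac{4\delta y}s-y^2.
\]
If $y=\frac1{2s}$ and $s\leq\frac1{40}$, the right side exceeds $-\frac1{2s^2}$. Hence $y>\frac1{2s}$ on $[s_1,\frac1{40}]$, and in particular $y(\frac1{40})>20$.

Now let $s\geq\frac1{40}$ and $d=\frac\pi6-s$. We claim that $y>5/d$, which is true at $s=\frac1{40}$. At a first point where $y=5/d$ we have $y>9$. As $\kappa_2\leq-1/\sqrt3$, this gives
\[
\la_{\min}\leq2h+\kappa_2h'\leq-h'/3.
\]
Moreover $H=12\tan3d$, so
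\[
\sigma_1-\la_{\max}\leq T\leq C_0\,d\,h'
\]
with an absolute constant $C_0$. Lemma \ref{op}(2) now yields $\sigma_1\geq h'/(9C_0\delta d)$. If $\delta$ is smaller than an absolute constant, then $h''=\sigma_1-2h-T\geq7h'/d$. At this point, therefore,
\[
y'=y\Big(\frac{h''}{h'}-y\Big)\geq\frac{10}{d^2}>\frac{\mathrm d}{\mathrm ds}\Big(\frac5d\Big).
\]
This is a contradiction, and the claim follows.

\smallskip\noindent
{\bf Step 3: existence up to $s=\pi/6$.} Fix $s_2<\pi/6$. For $s_1\leq s\leq s_2$, both $y$ and $h'\geq ay$ are bounded below by positive constants. We can write
\[
D^2U/h'=E+(h''/h')\,e_s\otimes e_s,
\]
with $E$ bounded and $\tr(E|_{e_s^\perp})\geq H(s_2)>0$. Since $F(D^2U/h')=1/h'$ is bounded, Lemma \ref{op}(3) bounds $h''/h'$ from above. So $(h,h')$ stays in a compact subset of $\{h>0,\ h'>0\}$, and the solution exists on $[0,\pi/6)$. Finally, $y>5/d$ gives $h\to\infty$.
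\end{proof}

\subsection{Dirichlet problems}
Fix $\delta$, $a$, $U$ and $\chi$ as above. For $M>0$ let $u=u_M$ be the admissible solution of
\[
F(D^2u)=1\ \text{ in }B_1,\qquad u=a+\chi(Mq)\ \text{ on }\de B_1.
\]
By uniqueness $u$ is invariant, so $Du(0)=0$ and $D^2u(0)=I$. By Lemma \ref{sub}, the function
\begin{equation}\label{under}
\underline u=a+\tfrac12(|x|^2-1)+\chi(M\psi)
\end{equation}
satisfies $F(D^2\underline u)\geq1$. It has the same boundary values as $u$, so $u\geq\underline u$. We put $\tilde u=u-u(0)$. The key point is the following bound, which is uniform in $M$.

\begin{proposition}\label{lower}
We have $u(0)<0$, and $\tilde u\geq a|x|^2$ in $B_1$.
\end{proposition}

\begin{proof}
Consider $w=\tilde u-U$ on the sector $S=\{0<r\leq1,\ 0\leq s<\pi/6\}$. On the corresponding subset of $\R^{14}$, $w$ solves a linear elliptic equation without lower order terms. So it obeys the maximum and minimum principles, and points of the edge $\{s=0,\ 0<r<1\}$ count as interior points. We note three facts.
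\begin{itemize}
\item $w\to-\infty$ at the edge $\{s=\pi/6,\ r>0\}$, and $\limsup w\leq0$ at the origin.
\item $w(r,0)=(\frac12-a)r^2+o(r^2)$ is positive for small $r$.
\item $w(1,s)=a-u(0)-h(s)$ is decreasing in $s$, because $q<0$ on $S$.
\end{itemize}

Take any small $r_1>0$, and consider the component of $\{w>0\}$ in $S$ containing $(r_1,0)$. By the first fact and the maximum principle, it meets the arc $\{r=1\}$. By the third fact it then contains $(1,0)$. This shows that $u(0)<0$, and that some path $\ell\subset\{w>0\}$ joins $(r_1,0)$ to $(1,0)$.

Suppose that $w(r_0,0)<0$ for some $r_0\in(0,1)$, and choose $r_1<r_0$. In the closed sector, $\ell$ separates $(r_0,0)$ from the origin, from the edge $\{s=\pi/6\}$ and from the arc $\{r=1\}$. So the component of $\{w<0\}$ containing $(r_0,0)$ has compact closure in $S$ and does not meet the arc. As $w=0$ on its boundary, this contradicts the minimum principle. Hence
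\[
\tilde u(r,0)\geq U(r,0)=ar^2\qquad(0\leq r\leq1).
\]

It remains to prove that $\omega=u_s\geq0$ on the whole sector $\{r\leq1,\ 0\leq s\leq\pi/3\}$. The function $\omega$ is continuous, vanishes on both edges, and is nonnegative for $r=1$. Write the equation in the sector by means of \eqref{hess}, and differentiate it in $s$. Since $F$ is invariant under rotations of the $2\times2$ block, we get
\[
a^{\alpha\beta}\omega_{\alpha\beta}+\sum_{j=0}^2b_j\left(\frac{\omega_r}r+\kappa_j\frac{\omega_s}{r^2}-(1+\kappa_j^2)\frac\omega{r^2}\right)=0.
\]
Here $(\omega_{\alpha\beta})$ is the planar Hessian, $(a^{\alpha\beta})>0$ and $b_j>0$. So $\omega$ has no negative interior minimum.
\end{proof}

The next estimate will keep the blow-up limit finite.

\begin{proposition}\label{doubling}
Let $0<\varrho<1$, and let $v(x)=\varrho^{-2}\tilde u(\varrho x)$ on $B_{1/\varrho}$. Then $x\cdot Dv\leq N(v+1)$, with $N$ independent of $M$ and $\varrho$.
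\end{proposition}

\begin{proof}
Consider
\[
W=\frac{x\cdot Dv-2v}{v-\frac a2|x|^2+1}.
\]
By Proposition \ref{lower}, the denominator is at least $\frac12v+1\geq\frac a2|x|^2+1$. It suffices to bound $W$ from above.

On $\de B_1$ we have $\tilde u\geq a+\chi(Mq)$. Since $u\geq\underline u$ with equality on $\de B_1$, and $t\chi'(t)\leq C(1+\chi(t))$, we have there
\[
x\cdot Du\leq x\cdot D\underline u=1+6Mq\,\chi'(Mq)\leq C\tilde u.
\]
So $W\leq C$ on $\de B_{1/\varrho}$.

Suppose that $W$ has a positive interior maximum $W_0$ at $x$. Then the function
\[
x\cdot Dv-2v-W_0\big(v-\tfrac a2|x|^2+1\big)
\]
also has a maximum at $x$. As $L(x\cdot Dv-2v)=0$, it follows that $W_0(a\cF-1)\leq0$. Thus $\cF\leq1/a$, and Lemma \ref{op}(1) gives $|D^2v(x)|\leq C$. The first order condition reads
\[
(1+W_0)Dv=D^2v\cdot x+W_0\,ax,
\]
so $|Dv(x)|\leq C|x|$. Therefore $W_0\leq C|x|^2/(\frac a2|x|^2+1)\leq2C/a$.
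\end{proof}

\subsection{Proof of Theorem \ref{counter}}
For fixed $M$, the ratio $\varrho^{-2}\max_{\overline B_\varrho}\tilde u_M$ tends to $\frac12$ as $\varrho\to0$. For fixed $\varrho$ it tends to infinity as $M\to\infty$, because $\tilde u_M\geq u_M\geq\underline u$ and $\underline u$ is given by \eqref{under}. Hence there are radii $\varrho_M\to0$ at which this ratio equals $1$.

The functions $v_M(x)=\varrho_M^{-2}\tilde u_M(\varrho_Mx)$ solve \eqref{eq} in $B_{1/\varrho_M}$ and satisfy
\begin{equation}\label{norm}
v_M(0)=0,\qquad Dv_M(0)=0,\qquad D^2v_M(0)=I,\qquad\max_{\overline B_1}v_M=1.
\end{equation}
Proposition \ref{lower}, together with Proposition \ref{doubling} integrated along rays, gives
\begin{equation}\label{growth}
a|x|^2\leq v_M(x)\leq2\max(1,|x|^N).
\end{equation}

By Proposition \ref{C1}, the gradients $Dv_M$ are locally uniformly bounded. Now apply Proposition \ref{C2} with $\rho=\frac a2|x|^2+c-v_M$. By \eqref{growth}, the set $\{\rho>0\}$ lies in $\{|x|^2<2c/a\}$, and $\rho\geq1$ on any given ball once $c$ is large. So the Hessians $D^2v_M$ are locally uniformly bounded too.

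By \eqref{EK} and the Schauder estimates, a subsequence converges in $C^\infty_{\rm loc}(\R^{14})$ to an admissible solution $v$ of \eqref{eq} satisfying \eqref{norm} and \eqref{growth}. If $v$ were a quadratic polynomial, the first three conditions in \eqref{norm} would force $v=\frac12|x|^2$, contradicting the fourth. Together with Lemma \ref{op}, this proves the theorem. \qed

\end{document}
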